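\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}

\begin{document}
\begin{center}
{\Large\bf Locally compact neardomains are planar nearfields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
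\end{center}

\begin{abstract}\noindent
We prove that every non-discrete locally compact neardomain, of any characteristic, is a planar nearfield. This extends the theorems of Kalscheuer and Tits on splitting and planarity from connected to totally disconnected spaces. More generally, we construct a regular abelian normal subgroup in $2$-transitive locally compact groups whose point stabilizers are unimodular and whose two-point stabilizers are compact and topologically finitely generated. We give an application to groups acting on trees.
\end{abstract}

\section{Introduction}

In a finite sharply $2$-transitive permutation group, the identity and the elements without fixed points form an abelian normal subgroup. This theorem of Jordan \cite{Jordan} is the starting point of the classification of such groups by Zassenhaus \cite{Zass}. Karzel \cite{Karzel} showed that an arbitrary sharply $2$-transitive group is the group of transformations $x \mapsto a+bx$ of an algebraic structure $F$, called a {\it neardomain} (see Definition \ref{def.neardomain}). The conclusion of Jordan's theorem then amounts to two properties of $F$:
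\begin{itemize}
\item the addition of $F$ is associative (we say that $F$ is a {\it nearfield}, and that the group {\it splits}),
\item the equation $x=a+bx$ has a solution whenever $b \neq 1$ (we say that $F$ is {\it planar}).
\end{itemize}
Both properties fail for general infinite $F$. Non-planar nearfields were found by Zemmer \cite{Zemmer}. The existence of neardomains that are not nearfields was a long-standing problem, solved by Rips, Segev and Tent \cite{RST}. Their examples have {\it characteristic $2$}, which means that the involutions have no fixed points.

When $F$ is locally compact and {\it connected}, both properties hold. The nearfields were determined by Kalscheuer \cite{Kal} and the splitting was proved by Tits \cite{Tits1}. Tits later classified all $2$-transitive $\sigma$-compact locally compact groups on connected spaces \cite{Tits2}, see also Kramer \cite{Kramer}. This classification rests on Lie theory.

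In the {\it totally disconnected} case, the literature starts from the assumption that $F$ is a nearfield. W\"ahling \cite{Wah1} showed that the topology is then given by a discrete valuation. The nearfields of characteristic $0$ were studied by Grundh\"ofer \cite{Gru}, and many examples were constructed by Rink \cite{Rink} and by Hanke and W\"ahling \cite{HW}. In characteristic $0$, planarity follows from linear algebra over $\Q_p$. In positive characteristic, there is a priori no local field over which the left multiplications are linear, and this argument is not available. For the topological consequences of planarity, we refer to \cite{Wah2}. As far as we know, both the associativity and the planarity of totally disconnected locally compact neardomains have remained open.

We settle both questions: {\it every non-discrete locally compact neardomain is a planar nearfield} (Corollary \ref{cor.main}). There is no restriction on the characteristic, and involutions play no role in the proof. We deduce this result from two statements about a $\sigma$-compact locally compact group $G$ that acts $2$-transitively on a non-discrete space, with unimodular point stabilizers.
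\begin{itemize}
\item If the two-point stabilizers are compact and topologically finitely generated, then $G$ has a regular normal subgroup $N$, isomorphic with $\R^d$, $\Q_p^d$ or $\F_p((t))$ (Proposition \ref{prop.split}).
\item If the two-point stabilizers are trivial, then every element of $G \setminus N$ has exactly one fixed point (Proposition \ref{prop.planar}).
\end{itemize}
For the group of a neardomain, the unimodularity follows from the continuity of the multiplication at $0$. We do not know whether it is automatic for arbitrary sharply $2$-transitive locally compact groups, see Remark \ref{rem.unimodular}.

The proof has three steps. In Section \ref{sec.balls}, we use the Haar measure to construct a tree, much as Weil \cite{Weil2} constructs the valuation of a local field. This turns $G$ into a scale group in the sense of Willis \cite{Willis}. In Section \ref{sec.translations}, we obtain $N$ as the group of elements of bounded displacement, and we prove that it acts freely by counting irreducible characters. In Section \ref{sec.planar}, we use iterated commutators to show that the congruence subgroups of the point stabilizer are open. This replaces the missing linear algebra.

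\section{Preliminaries}

All topological spaces are Hausdorff.

\begin{definition}\label{def.neardomain}
A {\it neardomain} is a set $F$ with an addition and a multiplication such that
\begin{itemize}
\item $(F,+)$ is a loop with neutral element $0$, and $a+b=0$ implies $b+a=0$,
\item $F^* = F \setminus \{0\}$ is a multiplicative group and $0a=a0=0$ for all $a \in F$,
\item $a(b+c)=ab+ac$ for all $a,b,c \in F$,
\item for all $a,b \in F$, there is a $d_{a,b} \in F^*$ with $a+(b+x)=(a+b)+d_{a,b}\,x$ for all $x \in F$.
\end{itemize}
We call $F$ a {\it locally compact neardomain} if it carries a locally compact topology for which the addition, the multiplication, the inversion of $F^*$ and the two subtractions of the loop $(F,+)$ are continuous.
\end{definition}

The transformations $x \mapsto a+bx$, with $a \in F$ and $b \in F^*$, form a sharply $2$-transitive group $\Aff(F)$, see \cite{Karzel}. We shall work with the following larger class of groups.

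\begin{definition}\label{def.admissible}
Let $G$ be a $\sigma$-compact locally compact group, acting continuously on a non-discrete locally compact space $X$. We call $(G,X)$ {\it admissible} if the action is faithful and $2$-transitive, the stabilizer of a point is unimodular and the stabilizer of two distinct points is compact.
\end{definition}

\begin{proposition}\label{prop.admissible}
If $F$ is a non-discrete locally compact neardomain, then $(\Aff(F),F)$ is admissible.
\end{proposition}
\begin{proof}
Taking $x=1$ in the last axiom, we see that $d_{a,b}$ depends continuously on $(a,b)$. Identify $\Aff(F)$ with $F \times F^*$. The product becomes
$$(a,b)(a',b') = (a+ba',\, d_{a,ba'}\,bb') \; .$$
So, $\Aff(F)$ is a locally compact group acting continuously on $F$, and the stabilizer of $0$ is $F^*$. It remains to prove that $F^*$ is $\sigma$-compact and unimodular. Both follow once we find a cocompact discrete cyclic subgroup.

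Take compact neighborhoods $W \subset C$ of $0$ with $1 \in C \setminus W$. Since $0$ is not isolated and the multiplication is continuous, there is an $a \in F^*$ with $aC \subset W$. Then $a^n \in W$ for all $n \geq 1$. So, $1$ is not a cluster point of $(a^n)_{n \geq 1}$. A cyclic subgroup of a locally compact group is either relatively compact or infinite and discrete \cite{Weil1}, and we are in the second case. Hence, $(a^n)_{n \geq 1}$ has no cluster point in $F^*$, and $a^n \to 0$.

Let $x \in F^*$. For large $n$, we have $a^n x \in C$ and $x \notin a^n C$. So, there is a smallest $n \in \Z$ with $a^n x \in C$. Then $a^n x$ belongs to $C \setminus a \operatorname{int}(C)$, which is a compact subset of $F^*$.
\end{proof}

\begin{notation}\label{not.measure}
Given an admissible $(G,X)$, we fix a point $o \in X$ and denote its stabilizer by $H$. Since $G$ is $\sigma$-compact, the orbit maps identify $X$ with $G/H$, and $X \setminus \{o\}$ with the quotient of $H$ by a compact subgroup. Since $H$ is unimodular, there are a Radon measure $\mu$ on $X$ with full support and a continuous homomorphism $G \to \R_+^* : g \mapsto |g|$ such that
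$$\mu(gA) = |g| \, \mu(A)$$
for all $g \in G$ and all Borel sets $A \subset X$, see \cite{Weil1}.
\end{notation}

Observe that $X$ is not compact. Otherwise, $\mu$ would be finite and invariant. Its restriction to $X \setminus \{o\}$ would show that $H$ has finite Haar measure. Then $H$ and $X \setminus \{o\}$ would be compact, and $X$ would be discrete.

We make use of the following three results.
\begin{itemize}
\item[(A)] (Tits \cite{Tits2}, see Theorems A and C in \cite{Kramer}.) Let a $\sigma$-compact locally compact group $G$ act continuously, faithfully and $2$-transitively on a locally compact space $X$ that is neither compact nor totally disconnected. Then $X \cong \R^d$ and $G = \R^d \rtimes H$, where $H$ acts linearly.
\item[(B)] (Proposition 2.5.2 in \cite{RZ}.) Every continuous surjective endomorphism of a topologically finitely generated profinite group is injective.
\item[(C)] (Baumgartner and Willis, Theorem 3.32 in \cite{BW}.) Let $\alpha$ be a continuous automorphism of a metrizable profinite group $M$. If $a=1$ is the only element satisfying $\lim_{n \to +\infty} \alpha^n(a) = 1$, then every neighborhood of $1$ contains an open subgroup $W$ with $\alpha(W)=W$.
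\end{itemize}
The theorem in \cite{BW} states that $\alpha$ has arbitrarily small tidy subgroups when its contraction group is closed. This gives (C), because in a compact group, the tidy subgroups are the $\alpha$-invariant open subgroups.

\section{The tree of balls}\label{sec.balls}

Fix an admissible $(G,X)$ and suppose that $X$ is totally disconnected. Since the action is faithful, $G$ is totally disconnected as well.

\begin{proposition}\label{prop.balls}
There exist an open normal subgroup $E \subset G$, an element $h \in H$ of infinite order and a compact open neighborhood $V$ of $o$ with the following properties. We write
$$M = E \cap H \; , \qquad V_n = h^n V \; , \qquad \Sigma_n = V_n \setminus V_{n+1} \qquad\text{for}\;\; n \in \Z \; .$$
\begin{enumerate}
\item The group $E$ is transitive on $X$, the group $M$ is compact, $G = E \rtimes \langle h \rangle$ and $H = M \rtimes \langle h \rangle$.
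\item The sets $V_n$ are decreasing, cover $X$ and form a basis of neighborhoods of $o$. The sets $\Sigma_n$ are the orbits of $M$ in $X \setminus \{o\}$.
\item The set $U = \{ g \in E \mid go \in V \}$ is a compact open subgroup of $G$.
\end{enumerate}
\end{proposition}
\begin{proof}
Define $E = \{ g \in G \mid |g|=1 \}$. It contains every compact subgroup of $G$ and so, it is open. Being a non-trivial normal subgroup of a $2$-transitive group, $E$ is transitive.

Fix a point $o' \neq o$ and define a continuous function on $X \setminus \{o\}$ by $|ko'| = |k|$ for $k \in H$. The measure $|y|^{-1} d\mu(y)$ on $X \setminus \{o\}$ is $H$-invariant. So, it is the image of a Haar measure $dk$ of $H$ under $k \mapsto ko'$. Because $dk$ is also right invariant, we get
\begin{equation}\label{eq.measure}
\mu(Sy) \geq |y| \int_S |k| \, dk \qquad\text{for all compact}\;\; S \subset H \;\;\text{and all}\;\; y \neq o \; .
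\end{equation}
The measure $\mu$ has no atoms, since a compact open subgroup of $G$ preserves $\mu$ and has infinite compact orbits. Take for $S$ a compact open subgroup of $H$. When $y \to o$, the set $Sy$ shrinks to $o$, and Equation \eqref{eq.measure} gives $|y| \to 0$. Putting $|o|=0$, we obtain a continuous function on $X$ that vanishes only at $o$. In particular, there exists an $h \in H$ with $\theta := |h| < 1$.

Let $W$ be a compact neighborhood of $o$. The sets $W_\eps = \{ y \in W \mid |y| \leq \eps \}$ form a basis of neighborhoods of $o$. Choose $\eps > 0$ such that $h W_\eps$ and $h^{-1} W_\eps$ are contained in $W$. Then $h^n W_\eps = W_{\theta^n \eps}$ for all $n \geq 0$. Fix $y \in W_\eps \setminus \{o\}$, so that $h^n y \to o$. Let $S$ be a compact subset of $\{ k \in H \mid |k| \leq 1 \}$. For large $n$, we have $S h^n y \subset W$ and hence, $S h^n y \subset h^n W_\eps$. By Equation \eqref{eq.measure},
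$$\theta^n \, |y| \int_S |k| \, dk \leq \theta^n \mu(W_\eps) \; .$$
Since $S$ is arbitrary, we conclude that
$$\int_{\{k \in H \,\mid\, |k| \leq 1\}} |k| \, dk < \infty \; .$$
So, the open subgroup $M$ of $H$ has finite measure and is compact. Moreover, the sum of all $t \leq 1$ in the group $|H|$ is finite. Hence, $|H|$ is infinite cyclic, and we may suppose from the start that $\theta$ is a generator. Since $G=EH$, this proves the first statement.

The orbits of $M$ in $X \setminus \{o\}$ are now the sets $\{ x \mid |x| = \theta^n \}$, $n \in \Z$. They shrink to $o$ when $n \to +\infty$, because $M$ is compact and $h^n y \to o$. So, the second statement holds for $V = \{ x \in X \mid |x| \leq 1 \}$.

Finally, choose a compact open subgroup $U' \subset E$ containing $M$. Then $U' = \{ g \in E \mid go \in U'o \}$. Take $m \geq 1$ such that $h^m U' o \subset U' o$. It follows that $h^m U' h^{-m} \subset U'$. So, the compact open subgroup
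$$U'' = \bigcap_{n=0}^{m-1} h^{-n} U' h^n$$
contains $M$ and satisfies $h U'' h^{-1} \subset U''$. The orbit $U''o$ is a compact $M$-invariant neighborhood of $o$ that is mapped into itself by $h$. Hence, $U''o = V_n$ for some $n$, and $U = h^{-n} U'' h^n$.
\end{proof}

\begin{notation}\label{not.balls}
The sets $gV_n$, $g \in E$, are called the {\it balls of level $n$}. By Proposition \ref{prop.balls}, they form a partition of $X$, and the stabilizer of $V_n$ in $E$ is $h^n U h^{-n}$. The element $h$ maps the balls of level $n$ to the balls of level $n+1$. Every ball $b$ of level $n$ is the disjoint union of $q = [U : hUh^{-1}] \geq 2$ balls of level $n+1$. We denote the set of these $q$ balls by $\Omega_b$.
\end{notation}

Since $M$ is transitive on every $\Sigma_n$, the $E$-orbit of an ordered pair of balls of a given level only depends on the level of the smallest ball containing both. In particular, $U$ is $2$-transitive on $\Omega_V$. Observe also that all balls are infinite, and that $M$ is an infinite metrizable profinite group.

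\section{The group of translations}\label{sec.translations}

We keep the assumptions and the notation of Section \ref{sec.balls}. In the affine group of a local field, the translations are the elements that move all points over a bounded distance. This suggests the following definition.

\begin{definition}
We denote by $N_n$ the group of all $g \in E$ that map every ball of level $n$ onto itself, and we put $N = \bigcup_{n \in \Z} N_n$.
\end{definition}

The $N_n$ form a decreasing sequence of compact normal subgroups of $E$, with trivial intersection and with $h N_n h^{-1} = N_{n+1}$. So, $N$ is a normal subgroup of $G$. We first show that it is non-trivial. The propagation argument in the beginning of the proof is a familiar one for groups acting on trees, compare \cite{BM}.

\begin{lemma}\label{lemma.transitive}
The group $N_n$ is transitive on every ball of level $n$.
\end{lemma}
\begin{proof}
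For $n \geq 0$, let $U(n)$ be the kernel of the action of $U$ on the balls of level $n$ inside $V$. We claim that $U(n) \neq U(n+1)$. Suppose that equality holds and let $g \in U(n+1)$. For every $u \in U$, the element $(uh)^{-1} g (uh)$ belongs to $U(n) = U(n+1)$. So, $g$ preserves every ball of level $n+2$ inside $uV_1$, and $U(n+1) = U(n+2)$. By induction, $U(n)$ acts trivially on $V$. This is absurd, because $U(n)$ has finite index in $U$ and $U$ is transitive on the infinite set $V$.

Take $g_n \in U(n) \setminus U(n+1)$. Conjugating in $U$, we may assume that $g_n$ acts non-trivially on $\Omega_{V_n}$. Then $h^{-n} g_n h^n$ belongs to $U$, preserves every ball of level $0$ inside $V_{-n}$ and acts non-trivially on $\Omega_V$. A cluster point of this sequence is an element of $N_0$ acting non-trivially on $\Omega_V$.

Since $N_0$ is normal in $U$ and $U$ is $2$-transitive on $\Omega_V$, the group $N_0$ is transitive on $\Omega_V$. By conjugation, $N_n$ is transitive on $\Omega_b$ for every ball $b$ of level $n$. Applying successively elements of $N_n, N_{n+1},\ldots$, we see that the orbits of $N_n$ in $b$ are dense. They are also compact.
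\end{proof}

There are now two possibilities. Either $N_0$ acts independently on any two balls that are far apart, or $N$ is a group of translations. This is the content of the next two lemmas.

\begin{lemma}\label{lemma.independent}
Suppose that $N_0/N_1$ is infinite. For all sufficiently large $l$ and all balls $b \subset \Sigma_{-l}$ of level $0$, the group $N_0$ is transitive on $\Omega_V \times \Omega_b$.
\end{lemma}
\begin{proof}
For a ball $b$ of level $0$, let $I_b$ be the set of non-trivial irreducible characters of $N_0$ that occur in the permutation representation $\C[\Omega_b]$. It has at most $q-1$ elements. The group $E$ acts on the characters of $N_0$, and $g I_b = I_{gb}$. The number of orbits of $N_0$ in $\Omega_V \times \Omega_b$ is the scalar product of the two permutation characters. So, by Lemma \ref{lemma.transitive}, $N_0$ is transitive on $\Omega_V \times \Omega_b$ if and only if $I_V \cap I_b = \emptyset$.

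For $l \geq 1$, let $I(l)$ be the union of the sets $I_b$ with $b \subset V_{-l}$. Since $U$ is $2$-transitive on $\Omega_V$, it acts irreducibly on the orthogonal complement of the constants in $\C[\Omega_V]$. By Clifford's theorem, $U$ is transitive on $I_V$. Hence, the stabilizer of $V_{-l}$ in $E$ is transitive on $I(l)$. It follows that the proportion $\rho$ of the balls $b \subset V_{-l}$ of level $0$ satisfying $\pi \in I_b$ is the same for all $\pi \in I(l)$. Counting the pairs $(\pi,b)$, we find
$$\rho \; \# I(l) \leq q-1 \; .$$

Suppose that $I_V \cap I_b \neq \emptyset$ for one ball $b \subset \Sigma_{-l}$. Using the action of $M$, the same holds for all $b \subset \Sigma_{-l}$. These form a proportion $(q-1)/q$ of the balls of level $0$ in $V_{-l}$. So, $\rho \; \# I_V \geq (q-1)/q$. This gives $\rho \geq 1/q$ and $\# I(l) \leq q(q-1)$.

If this happens for infinitely many $l$, the union of all the sets $I_b$ is finite. But $N_1$ is the intersection of the kernels of the characters in this union. So, $N_0/N_1$ is finite, contrary to our assumption.
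\end{proof}

\begin{lemma}\label{lemma.regular}
Suppose that $N_0/N_1$ is finite. Then $N$ is a closed abelian subgroup of $G$ that acts regularly on $X$. Its only $M$-invariant subgroups are $\{1\}$, the groups $N_n$ and $N$. We have $q=p^r$ for a prime $p$, and $N$ is isomorphic with $\F_p((t))$ or with $\Q_p^d$ for some $d$.
\end{lemma}
\begin{proof}
Call two balls of level $1$ equivalent if they have the same stabilizer in $N_0$. This equivalence relation is $E$-invariant and has finitely many classes. One of the classes is infinite. So, for arbitrarily large $l$, there are two equivalent balls such that the smallest ball containing both has level $-l$. By $E$-invariance, every ball of level $1$ in $V_{-l+1}$ is then equivalent with every ball of level $1$ in $\Sigma_{-l}$. It follows that there is only one class.

Consequently, an element of $N_0$ with a fixed point belongs to $N_1$. Conjugating by $h^n$, an element of $N_n$ with a fixed point belongs to $N_{n+1}$. So, $N$ acts freely. It is transitive by Lemma \ref{lemma.transitive}. The map $N \to X : g \mapsto go$ is thus an $H$-equivariant bijection that sends $N_n$ onto $V_n$. In particular, $N_n = N \cap h^n U h^{-n}$. So, $N$ is closed in $G$ and the $N_n$ are open in $N$.

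The group $M$ is transitive on $N_n \setminus N_{n+1}$, and this set generates $N_n$. This gives the list of $M$-invariant subgroups. For $n \geq 0$, the kernel of the conjugation action of $N$ on the finite group $N_0/N_n$ is $M$-invariant and of finite index. So, it equals $N$. Hence, $[N,N_0] \subset \bigcap_n N_n = \{1\}$. Conjugating by the powers of $h$, we see that $N$ is abelian.

We write $N$ additively. Since $M$ is transitive on the non-zero elements of $N_0/N_1$, this group is elementary abelian, of order $q = p^r$. The kernel of the multiplication by $p$ on $N$ is $H$-invariant, and so equals $N$ or $0$. In the first case, letting $t$ act as $h$, the group $N$ becomes an $r$-dimensional vector space over $\F_p((t))$. As a topological group, it is isomorphic with $\F_p((t))$. In the second case, $pN_0 = N_e$ for some $e \geq 1$. Then $N_0$ is a torsion-free abelian pro-$p$ group and $N_0/pN_0$ is finite. So, $N_0 \cong \Z_p^d$. Since $pN_n = N_{n+e}$ for all $n$, we get $N \cong \Q_p^d$.
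\end{proof}

We can now prove the splitting, without any assumption on the connectedness of $X$.

\begin{proposition}\label{prop.split}
Let $(G,X)$ be admissible and suppose that the stabilizer of two distinct points is topologically finitely generated. Then $G = N \rtimes H$, where $N$ is a closed normal subgroup that acts regularly on $X$ and that is isomorphic with $\R^d$, $\Q_p^d$ or $\F_p((t))$.
\end{proposition}
\begin{proof}
We have seen that $X$ is not compact. By (A), we may suppose that $X$ is totally disconnected. By Lemma \ref{lemma.regular}, it suffices to prove that $N_0/N_1$ is finite.

Suppose that it is infinite. Take $l_0 \geq 1$ such that the conclusion of Lemma \ref{lemma.independent} holds for all $l \geq l_0$. Fix $x \in \Sigma_{-l_0}$ and let $b_n$ be the ball of level $n$ containing $x$. For $n \geq 0$, the ball $h^{-n} b_n$ has level $0$ and lies in $\Sigma_{-l_0-n}$. So, $N_n$ is transitive on $\Omega_{V_n} \times \Omega_{b_n}$. By successive approximation and compactness, $N_0$ is transitive on $V \times b_0$.

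Write $D_n = N_n \cap M$. These are closed normal subgroups of $M$, and we have just shown that $D_0$ is transitive on $b_0$. So, the stabilizer of $b_0$ in $M$ equals $D_0 M_x$, where $M_x$ is the stabilizer of the two points $o$ and $x$. Because $D_0 M_x$ has finite index in $M$, the profinite group $M/D_0$ is topologically finitely generated.

Conjugation by $h$ is an isomorphism $M/D_0 \to M/D_1$. Composing it with the quotient map $M/D_1 \to M/D_0$ and applying (B), we find that $D_0 = D_1$. But then $D_0 = D_n$ for all $n$, and $D_0 = \{1\}$. This contradicts the transitivity of $D_0$ on $b_0$.
\end{proof}

\section{Planarity}\label{sec.planar}

\subsection{The congruence subgroups}\label{subsec.congruence}

In this subsection, $(G,X)$ is admissible and {\it sharply} $2$-transitive, and the group $N$ of Proposition \ref{prop.split} has exponent $p$. We write $N$ additively and identify it with $X$. So, $H = M \rtimes \langle h \rangle$ is a group of automorphisms of $N$ that acts regularly on $N \setminus \{0\}$. Recall that $N_n/N_{n+1}$ has order $q=p^r$.

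\begin{notation}
We put $v(x)=n$ for $x \in \Sigma_n = N_n \setminus N_{n+1}$, and $v(0)=\infty$. The group $M$ preserves $v$, while $v(hx)=v(x)+1$. For $k \geq 0$, we define the {\it congruence subgroup}
$$M[k] = \{ m \in M \mid v\bigl((m-1)x\bigr) \geq v(x)+k \;\;\text{for all}\;\; x \in N \} \; .$$
\end{notation}

So, $M[k]$ consists of the elements acting trivially on $N_i/N_{i+k}$ for all $i \in \Z$. The $M[k]$ are closed normal subgroups of $H$ with trivial intersection. They are defined by infinitely many conditions, and our goal is to prove that they are nevertheless open.

\begin{lemma}\label{lemma.nontrivial}
For every $k$, the group $M[k]$ is non-trivial.
\end{lemma}
\begin{proof}
Otherwise, $M$ embeds in a Cartesian power of the finite group $\Aut(N_0/N_k)$. So, $M$ is locally finite and has finite exponent $e$. A finite abelian subgroup of $M$ leaves invariant some finite irreducible subspace of $N$. It acts faithfully on this subspace, because $M$ acts freely on $N \setminus \{0\}$. By Schur's lemma, it is cyclic, of order at most $e$. A finite group of prime power order has an abelian normal subgroup that is its own centralizer. So, the subgroups of $M$ of prime power order have order at most $e^2$, and only the primes dividing $e$ occur. Hence, the finite subgroups of $M$ have bounded order. Then $M$ is finite, which is absurd.
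\end{proof}

\begin{lemma}\label{lemma.onto}
Let $n \in \Z$ and let $\cF$ be an additive group of continuous homomorphisms $N_0 \to N_n/N_{n+1}$, stable under $f \mapsto m f m^{-1}$ for all $m \in M$. Suppose that some $f \in \cF$ does not vanish on $N_r$. Then
$$\{ f(x) \mid f \in \cF \} = N_n/N_{n+1} \qquad\text{for all}\;\; x \in \Sigma_0 \; .$$
\end{lemma}
\begin{proof}
If the conclusion fails for one $x \in \Sigma_0$, it fails for all of them, by transitivity of $M$. For each of the $q-1$ non-zero $\F_p$-linear forms $\lambda$ on $N_n/N_{n+1}$, define the closed subgroup
$$Z_\lambda = \{ x \in N_0 \mid \lambda(f(x)) = 0 \;\;\text{for all}\;\; f \in \cF \} \; .$$
These subgroups then cover $\Sigma_0$, which has normalized Haar measure $(q-1)/q$ in $N_0$. So, some $Z_\lambda$ has index at most $q$ in $N_0$.

The translates of this $\lambda$ under $M$ have trivial common kernel. Choose among them a basis $\lambda_1,\ldots,\lambda_r$ of the dual of $N_n/N_{n+1}$. Each $Z_{\lambda_i}$ is a translate of $Z_\lambda$ under $M$. So, the common kernel $Z = \bigcap_i Z_{\lambda_i}$ of all $f \in \cF$ has index at most $q^r$ in $N_0$. Since $Z$ is $M$-invariant, Lemma \ref{lemma.regular} gives $Z = N_j$ with $j \leq r$. This contradicts our assumption.
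\end{proof}

In order to apply Lemma \ref{lemma.onto}, we need elements $m \in M$ for which the maximal displacement is the same on many consecutive spheres $\Sigma_i$. To describe them, we define, for every integer $s \geq 0$,
$$\vphi_s : \Z \to \Z : \vphi_s(i) = \begin{cases} i+s & \text{if}\;\; i \leq -s \; , \\ 0 & \text{if}\;\; -s \leq i \leq 0 \; , \\ i & \text{if}\;\; i \geq 0 \; , \end{cases}$$
and $\vphi_s(\infty)=\infty$. The functions $\vphi_s$ are non-decreasing and $1$-Lipschitz. They satisfy $i \leq \vphi_s(i) \leq i+s$ and $\vphi_s \circ \vphi_t = \vphi_{s+t}$.

\begin{definition}
Let $k,s \geq 0$ be integers. We say that $m \in M$ has {\it type $(k,s)$} if
$$v\bigl((m-1)x\bigr) \geq k + \vphi_s(v(x)) \qquad\text{for all}\;\; x \in N \; ,$$
with equality for some $x \in \Sigma_0$.
\end{definition}

An element of type $(k,s)$ belongs to $M[k]$. Conversely, every element of $M[k] \setminus M[k+1]$ is conjugate under $\langle h \rangle$ to an element of type $(k,0)$. So, by Lemma \ref{lemma.nontrivial}, there are elements of type $(l,0)$ for arbitrarily large $l$. The next lemma allows us to add types.

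\begin{lemma}\label{lemma.commutator}
Let $a,b \in M$ be of type $(k,s)$ and $(l,t)$, respectively. Suppose that
\begin{equation}\label{eq.condition}
v\bigl((a-1)x\bigr) + l \geq k + \vphi_{s+t}(v(x)+l) \qquad\text{for all}\;\; x \neq 0 \; ,
\end{equation}
with strict inequality when $v(x)=-l$. Then $M$ contains an element of type $(k+l,s+t)$.
\end{lemma}
\begin{proof}
Write $A = a-1$. Take $x_0,y \in \Sigma_0$ with $v(Ax_0)=k$ and $v((b-1)y)=l$. By transitivity, there is a $g \in h^{-l}M$ with $g(b-1)y = x_0$. Put $b' = gbg^{-1}$, $B = b'-1$ and $x_1 = gy$. Then $v(x_1)=-l$, $Bx_1=x_0$ and
$$v(Bx) \geq \vphi_t(v(x)+l) \geq v(x)+l \qquad\text{for all}\;\; x \in N \; .$$
It follows that
\begin{equation}\label{eq.product}
v(ABx) \geq k + \vphi_{s+t}(v(x)+l) \qquad\text{for all}\;\; x \in N \; ,
\end{equation}
with equality for $x=x_1$. On the other hand, $v(BAx) \geq v(Ax)+l$. So, by Equation \eqref{eq.condition}, the operator $BA$ satisfies the same inequality as $AB$, and it does so strictly at $x_1$. Hence, Equation \eqref{eq.product} holds with $AB-BA$ instead of $AB$, still with equality at $x_1$.

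Put $c = (b'a)^{-1} a b' \in M$. Then $c-1 = (b'a)^{-1}(AB-BA)$ and $(b'a)^{-1}$ preserves $v$. We conclude that $h^l c h^{-l}$ has type $(k+l,s+t)$.
\end{proof}

\begin{proposition}\label{prop.open}
All the congruence subgroups $M[k]$ are open in $M$.
\end{proposition}
\begin{proof}
Suppose that $L = M[k_0]$ is not open. Then $k_0 \geq 1$. The elements acting trivially on $N_0/N_{k_0}$ form an open subgroup of $M$, and each of its subgroups that is normalized by $h$ is contained in $L$. So, by (C), there exists an $a \in M \setminus \{1\}$ with $h^n a h^{-n} \to 1$ when $n \to +\infty$. This implies that
\begin{equation}\label{eq.decay}
v\bigl((a-1)x\bigr) - v(x) \to +\infty \qquad\text{when}\;\; v(x) \to -\infty \; .
\end{equation}
Let $k$ be the minimum of $v((a-1)x)-v(x)$ over all $x \neq 0$. The values $v(x)$ for which this minimum is attained are bounded from below. Conjugating $a$ by a power of $h$, we may assume that the smallest one is $0$. Then $a$ has type $(k,1)$.

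We claim that for every $t \geq 0$, there are elements of type $(l,t)$ with $l$ arbitrarily large. We know this for $t=0$. Suppose that it holds for $t$, and consider Equation \eqref{eq.condition} for our element $a$ and $s=1$. When $v(x) > -l$, it holds because $a \in M[k]$. When $v(x) \leq -l$ and $l$ is large enough, Equation \eqref{eq.decay} gives $v((a-1)x) > k+v(x)+t+1$, so that \eqref{eq.condition} holds strictly. Lemma \ref{lemma.commutator} now provides elements of type $(k+l,t+1)$ with $l$ arbitrarily large. This proves the claim.

Fix an element $b$ of type $(d,0)$ with $d \geq 1$, and put $s = r+d$. By the claim, there is an element of type $(k_1,s)$ with $k_1 \geq k_0$. We have
$$\vphi_s(i)+d \geq \vphi_s(i+d) \quad\text{for all}\;\; i \in \Z \; , \qquad\text{and}\qquad \vphi_s(-d)+d = d > \vphi_s(0) \; .$$
So, Lemma \ref{lemma.commutator} applies to any element of type $(k',s)$ together with $b$. By induction, we find for every $i \geq 0$ an element $m_i \in L$ of type $(k_1+id,s)$.

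Put $n_0 = k_1+r$. For $n \geq n_0$, define
$$L(n) = \{ m \in L \mid (m-1)N_0 \subset N_n \} \; .$$
This is a normal subgroup of $M$. Every $m \in L(n)$ induces a homomorphism
$$f_m : N_0 \to N_n/N_{n+1} : f_m(x) = (m-1)x + N_{n+1} \; .$$
Since $L \subset M[1]$, we have $f_{mm'} = f_m+f_{m'}$. So, the $f_m$ form an additive group $\cF_n$ that is stable under $M$. Write $n = k_1+id+j$ with $i \geq 0$ and $r \leq j < s$, and put $m = h^j m_i h^{-j}$. Because $j \leq s$, we have $(m_i-1)N_{-j} \subset N_{k_1+id}$, which means that $m \in L(n)$. Moreover, $m-1$ maps some element of $\Sigma_j \subset N_r$ into $\Sigma_n$. So, Lemma \ref{lemma.onto} applies to $\cF_n$. It tells us that for every $x \in \Sigma_0$, the orbit $L(n)x$ meets all the cosets of $N_{n+1}$ in $x+N_n$.

This holds for all $n \geq n_0$. By successive approximation and compactness, we get $x + N_{n_0} \subset Lx$ for $x \in \Sigma_0$. Since $M$ acts freely on $\Sigma_0$, the group $L$ contains the stabilizer of $x+N_{n_0}$ in $M$. So, $L$ is open, and we have reached a contradiction.
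\end{proof}

\subsection{Existence of fixed points}

\begin{proposition}\label{prop.planar}
Let $(G,X)$ be admissible and sharply $2$-transitive, and let $N$ be as in Proposition \ref{prop.split}. Then every element of $G \setminus N$ has exactly one fixed point. So, the identity and the elements without fixed points form a closed abelian normal subgroup of $G$.
\end{proposition}
\begin{proof}
Identify $X$ with $N$. We have to show that $g-1 : N \to N$ is bijective for every $g \in H \setminus \{1\}$. It is injective, because $g$ only fixes $0$. If $N$ is $\R^d$ or $\Q_p^d$, then $g$ is linear and we are done. So, we place ourselves in the setting of Subsection \ref{subsec.congruence}. If $g \in h^n M$ with $n>0$, the series $\sum_{i \geq 0} g^i$ converges pointwise to an inverse of $1-g$. The case $n<0$ follows by writing $g-1 = g(1-g^{-1})$.

It remains to consider $T = m-1$ with $m \in M \setminus \{1\}$. Take $k$ such that $m \notin M[k]$. By Proposition \ref{prop.open}, the set $M \setminus M[k]$ is compact. Fix $x_0 \in \Sigma_0$. The function $c \mapsto v((c-1)x_0)$ is finite and locally constant on $M \setminus M[k]$, and so is bounded by some integer $e$. Since $M \setminus M[k]$ is invariant under conjugation by $H$ and $H$ is transitive on $N \setminus \{0\}$, we get
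\begin{equation}\label{eq.bilipschitz}
v(x) \leq v(Tx) \leq v(x)+e \qquad\text{for all}\;\; x \in N \; .
\end{equation}

For $j \in \Z$, let $\kappa(j)$ be the order of the kernel of $T$ on $N_{j-e}/N_j$. By Equation \eqref{eq.bilipschitz}, this is also the order of the kernel of $T$ on $N_i/N_j$, for every $i \leq j-e$. The kernel and the cokernel of an endomorphism of a finite abelian group have the same order. Hence,
\begin{equation}\label{eq.kappa}
\kappa(j) = [N_i : TN_i+N_j] \qquad\text{whenever}\;\; i \leq j-e \; .
\end{equation}
This shows that $\kappa$ is non-decreasing. On the other hand, $M/M[e]$ is finite by Proposition \ref{prop.open}. So, there is an $l \geq 1$ such that $m$ and $h^{-l} m h^l$ have the same action on all the groups $N_{j-e}/N_j$. It follows that $\kappa(j+l)=\kappa(j)$ for all $j$. We conclude that $\kappa$ is constant.

By Equation \eqref{eq.kappa}, the group $TN_i+N_j$ does not depend on $j \geq i+e$. Since $TN_i$ is compact,
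$$N_{i+e} \subset \bigcap_{j \geq i+e} (TN_i+N_j) = TN_i \; .$$
This holds for all $i \in \Z$ and so, $T$ is surjective.
\end{proof}

\begin{corollary}\label{cor.main}
Every non-discrete locally compact neardomain is a planar nearfield.
\end{corollary}
\begin{proof}
By Proposition \ref{prop.admissible}, we can apply Proposition \ref{prop.planar} to $\Aff(F)$. Write $\tau_a(x) = a+x$. Since $(F,+)$ is a loop, $\tau_a$ has no fixed point when $a \neq 0$. So, all the $\tau_a$ belong to $N$. Because $N$ is regular, $N = \{ \tau_a \mid a \in F \}$. Both $\tau_a \tau_b$ and $\tau_{a+b}$ belong to $N$ and send $0$ to $a+b$. So, they are equal and the addition is associative. Finally, if $b \neq 0,1$, the transformation $x \mapsto a+bx$ does not belong to $N$ and therefore has a fixed point. For $b=0$, the equation $x=a+bx$ has the solution $x=a$.
\end{proof}

\section{Applications and examples}

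\subsection{Groups acting on trees}

Since Proposition \ref{prop.split} does not require sharp transitivity, it gives a criterion for the Moufang property at the boundary of a tree.

\begin{corollary}\label{cor.trees}
Let $T$ be a locally finite tree in which every vertex has at least three neighbors. Let $\Gamma \subset \Aut(T)$ be a closed subgroup that is $3$-transitive on the boundary $\partial T$. Suppose that the pointwise stabilizer of three distinct ends is topologically finitely generated. Then the stabilizer $\Gamma_\omega$ of an end $\omega$ has a closed abelian normal subgroup that acts regularly on $\partial T \setminus \{\omega\}$.
\end{corollary}
\begin{proof}
The stabilizer of two ends has a compact open normal subgroup, namely the pointwise stabilizer of the line joining them. So, it is unimodular. The stabilizer of three ends fixes a vertex and is compact. Hence, $(\Gamma_\omega, \partial T \setminus \{\omega\})$ is admissible and Proposition \ref{prop.split} applies.
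\end{proof}

In other words, $\partial T$ is a Moufang set with closed abelian root groups. By the work of Caprace and De Medts \cite{CDM} and of Caprace and Gr\"uninger \cite{CG}, such Moufang sets come from simple algebraic groups of rank one over local fields.

\subsection{The role of the hypotheses}

The group $G = \Q_p^d \rtimes \bigl(p^{\Z} \GL_d(\Z_p)\bigr)$, acting on $\Q_p^d$, satisfies the assumptions of Proposition \ref{prop.split}. For $d \geq 2$, its two-point stabilizers are infinite, and the product of a transvection and a suitable translation has no fixed point. So, Proposition \ref{prop.planar} does not extend to the generality of Proposition \ref{prop.split}.

Next, let $G$ be the stabilizer of an end $\omega$ in the full automorphism group of a regular tree $T$ of valency at least three. Its action on $\partial T \setminus \{\omega\}$ is admissible. An element $g \neq 1$ moves some ball $b$ off itself. The commutator of $g$ with a non-trivial element supported in $b$ is non-trivial and has compact support. So, $G$ has no regular normal subgroup, and the finite generation cannot be omitted from Proposition \ref{prop.split}.

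\begin{remark}\label{rem.unimodular}
Let $(G,X)$ be admissible and sharply $2$-transitive, with $X$ totally disconnected. Identify $X$ with $N$ and choose an element $1 \in \Sigma_0$. The formulas $(g1) \cdot y = gy$ for $g \in H$, and $0 \cdot y = 0$, turn $X$ into a nearfield. Since $v(x \cdot y) = v(x)+v(y)$, the multiplication is continuous on the whole of $X \times X$. Combining this with Proposition \ref{prop.admissible}, we see that a sharply $2$-transitive $\sigma$-compact locally compact group on a non-discrete totally disconnected space comes from a locally compact neardomain if and only if its point stabilizers are unimodular. We do not know whether there are such groups with non-unimodular point stabilizers, and the results of this paper do not cover them.
\end{remark}

\end{document}
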